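\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lU}{{}'U}
\newcommand{\bP}{\mathbf P}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title[Toroidal Fock modules, one row at a time]
{Realizations of Fock modules for toroidal $\ddot U_{q,d}(\ssl_n)$, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Tsymbaliuk's shuffle, vertex and $L$-operator realizations of the Fock
modules of $\ddot U_{q,d}(\ssl_n)$. The shuffle realization follows from a single map, which removes
the first row of a Young diagram. The other two follow from the principal grading and the rotation
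of the Dynkin diagram.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{T1}, Tsymbaliuk extended from $\gl_1$ to $\ssl_n$ a construction of Feigin, Jimbo, Miwa and
Mukhin~\cite{FJMM2}; see also the book~\cite{T2}. His first main theorem, \cite[Theorem 2.2]{T1}, states
that a shuffle bimodule, taken modulo the right action, is the Fock module. Two companion results,
\cite[Theorems 2.8, 3.5]{T1}, identify the dual Fock module with a twisted vertex representation and
compute the vacuum matrix element of its $L$ operator. We give simpler proofs of all three. No statement
proved in~\cite{T1} is used.

The material is arranged in three sections.

$\bullet$ Section 1 fixes notation and states the quoted results.

$\bullet$ Section 2 identifies the representations.

-- Theorem~\ref{shuffle} is the shuffle realization, including the version for tensor products
\cite[Theorem 2.6]{T1}. The proofs in~\cite{FJMM2,T1} filter the bimodule by all partitions, define a
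regularized specialization box by box, compute its image, and construct a shuffle element on which it does
not vanish. We use one ordinary specialization, to a single row. It lands in a module of the same kind
(Lemma~\ref{row}), so induction takes care of the other rows. Its surjectivity is forced by a dimension count.

-- Theorem~\ref{vertex} is the vertex realization. A grading determines the highest weight up to one scalar,
and that scalar is read off from one monomial.

$\bullet$ Section 3 computes the matrix element (Theorem~\ref{L}). After a rotation it visibly commutes
with the horizontal subalgebra, and one further relation determines it.

Several ideas are borrowed. Specializing to contents of boxes, and bounding dimensions from below by a lowest
weight vector, come from~\cite{FJMM2,T1}. Counting the zeros that wheel conditions create between two strings
of variables goes back to~\cite{FHHSY}; see also~\cite{N}. The abacus of Section 2.2 is classical. The plan of
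characterizing the matrix element by commutation relations, and relation~\eqref{key} for $p=0$, are
from~\cite{T1}. Highest weights of vertex modules are also computed in~\cite{FJM}, and~\cite{W} studies such
matrix elements through factorizations of the $R$-matrix.

The power of $d$ in the spectral parameter of the two companion results has to be corrected; see
Remark~\ref{correction}. We do not treat the variant for Macmahon modules, \cite[Theorem 2.7]{T1}.

\section{Basic definitions and constructions}

\subsection{Quantum toroidal algebras}

Let $n\ge3$, and view $[n]=\{0,\dots,n-1\}$ as residues mod $n$. Put $a_{i,i}=2$, $a_{i,i\pm1}=-1$,
$m_{i,i\pm1}=\mp1$, all other $a_{i,j},m_{i,j}$ being zero. For $q,d\in\CC^\times$, put
\[
q_1=q^{-1}d,\qquad q_2=q^2,\qquad q_3=q^{-1}d^{-1},\qquad \phi(t)=\frac{q^{-1}t-q}{t-1}.
\]
As in~\cite{T1}, we assume throughout that $q_1^aq_2^bq_3^c=1$ only for $a=b=c$. We write $[x,y]_t=xy-tyx$,
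$[r]_q=\frac{q^r-q^{-r}}{q-q^{-1}}$ and $\delta(z)=\sum_{k\in\ZZ}z^k$.

The algebra $\ddot U_{q,d}(\ssl_n)$, in the presentation of~\cite[Section 1.1]{T1}, is generated by
$q^{\pm d_1},q^{\pm d_2}$, the central elements $\gamma^{\pm1/2}$, and the coefficients of
\[
e_i(z)=\sum_k e_{i,k}z^{-k},\quad f_i(z)=\sum_k f_{i,k}z^{-k},\quad
\psi_i^\pm(z)=\psi_{i,0}^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}h_{i,\pm r}z^{\mp r}\Big).
\]
Let $\{\alpha_i\}$ be the standard basis of $\ZZ^{[n]}$. Write $\alpha=\sum\alpha^{(i)}\alpha_i$ and
$\bd=\sum\alpha_i$. The algebra is graded by $\deg e_{i,k}=(\alpha_i;k)$, $\deg f_{i,k}=(-\alpha_i;k)$,
$\deg h_{i,r}=(0;r)$. Conjugation by $q^{d_1}$, $q^{d_2}$, $\psi_{i,0}$ multiplies an element of degree
$(\alpha;k)$ by $q^{-k}$, $q^{\sum_j\alpha^{(j)}}$, $q^{\sum_ja_{i,j}\alpha^{(j)}}$, respectively. Moreover,
\begin{gather}
[h_{i,r},e_{j,k}]=\gamma^{-\frac{|r|}2}d^{-rm_{i,j}}\tfrac{[ra_{i,j}]_q}{r}e_{j,k+r},\quad
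[h_{i,r},f_{j,k}]=-\gamma^{\frac{|r|}2}d^{-rm_{i,j}}\tfrac{[ra_{i,j}]_q}{r}f_{j,k+r},\label{he}\\
(q-q^{-1})[e_i(z),f_j(w)]=\delta_{i,j}\big(\delta(\gamma w/z)\psi_i^+(\gamma^{1/2}w)
-\delta(\gamma z/w)\psi_i^-(\gamma^{1/2}z)\big).\label{ef}
\end{gather}
The $h_{i,r}$ satisfy Heisenberg relations and commute when $\gamma=1$. The remaining relations involve only the
$e$'s or only the $f$'s, and will not be used explicitly.

Omitting $q^{d_1}$ and setting $\gamma^{1/2}=1$ gives an algebra $\lU$. Omitting $q^{d_2}$ and setting
$\prod_i\psi_{i,0}=1$ gives an algebra $U'$. Fractional powers of the group-like generators are adjoined when
needed. The coproduct is
\begin{equation}\label{coprod}
\begin{aligned}
\Delta(e_{i,k})&=e_{i,k}\otimes1+\sum_{r\ge0}\psi^-_{i,-r}\gamma^{-k-r/2}\otimes e_{i,k+r},\\
\Delta(f_{i,k})&=1\otimes f_{i,k}+\sum_{r\ge0}f_{i,k-r}\otimes\psi^+_{i,r}\gamma^{-k+r/2},
\end{aligned}
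\end{equation}
where $\psi_i^\pm(z)=\sum_{r\ge0}\psi^\pm_{i,\pm r}z^{\mp r}$.

\subsection{Miki's isomorphism}

Put $s_i=\delta_{i,n-1}-\delta_{i,0}$. Miki's rotations $\theta\in\operatorname{Aut}\lU$ and
$\Theta\in\operatorname{Aut}U'$ are denoted ${}'\mathcal Y_1^{-1}\circ{}'Q$ and $Q'\circ\mathcal Y_n'$
in~\cite{T1}. Both send $h_{i,r}$ to $(-d)^rh_{i+1,r}$, and
\begin{align*}
\theta(e_{i,k})&=(-d)^{k+\delta_{i,0}}e_{i+1,k-s_i},&
\Theta(e_{i,k})&=(-d)^{k+ns_i-\delta_{i,0}}e_{i+1,k+s_i},\\
\theta(f_{i,k})&=(-d)^{k-\delta_{i,0}}f_{i+1,k+s_i},&
\Theta(f_{i,k})&=(-d)^{k-ns_i+\delta_{i,0}}f_{i+1,k-s_i},\\
\theta(\psi_{i,0})&=\psi_{i+1,0},&\Theta(\psi_{i,0})&=\gamma^{s_i}\psi_{i+1,0}.
\end{align*}
Also $\theta$ fixes $q^{d_2}$, while $\Theta$ fixes $\gamma^{1/2}$ and multiplies $q^{d_1}$ by a monomial in
$\gamma$ and the $\psi_{i,0}$. Let $U^{\rm h}\subset U'$ be generated by $e_{i,0},f_{i,0},\psi_{i,0}^{\pm1}$,
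$i\in[n]$.

\begin{thm}[{\cite[Proposition 1]{M}}]\label{Miki}
There is an isomorphism $\varpi\colon\lU\to U'$, written $x\mapsto\hat x$, with the following properties.

(a) It fixes $e_{i,0},f_{i,0},\psi_{i,0}$ for $i\ne0$, and
\begin{gather*}
\hat\psi_{0,0}=\gamma\psi_{0,0},\qquad
\varpi(q^{d_2})=q^{-nd_1}\textstyle\prod_{j=1}^{n-1}\psi_{j,0}^{j(n-j)/2},\\
\hat e_{0,0}=d\gamma\psi_{0,0}\,[\cdots[f_{1,1},f_{2,0}]_q,\cdots,f_{n-1,0}]_q,\\
\hat f_{0,0}=d^{-1}[e_{n-1,0},\cdots,[e_{2,0},e_{1,-1}]_{q^{-1}}\cdots]_{q^{-1}}(\gamma\psi_{0,0})^{-1}.
\end{gather*}

(b) It maps the subalgebra generated by $e_{i,k},f_{i,k},h_{i,r},\psi_{i,0}^{\pm1}$ with $i\neq0$ onto $U^{\rm h}$.

(c) $\Theta\varpi=\varpi\theta$.
\end{thm}

Applying (c) to $e_{n-1,0}$ and $f_{n-1,0}$ gives
\begin{equation}\label{e0}
\hat e_{0,-1}=(-d)^ne_{0,1},\qquad \hat f_{0,1}=(-d)^{-n}f_{0,-1}.
\end{equation}
By~\eqref{he} and~\eqref{ef}, the elements whose images appear in (a) and~\eqref{e0} generate $\lU$.
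Inspecting these images, we see that
\begin{equation}\label{deg}
\deg x=(\alpha;k)\quad\Longrightarrow\quad\deg\hat x=(\alpha-(k+\alpha^{(0)})\bd;\ \alpha^{(0)}).
\end{equation}

\subsection{Fock modules}

A \emph{point} is a pair $(i,z)\in[n]\times\CC^\times$, and $i$ is its \emph{color}. The shifts
\[
t_1(i,z)=(i-1,q_1z),\qquad t_2(i,z)=(i,q_2z),\qquad t_3(i,z)=(i+1,q_3z)
\]
commute, satisfy $t_1t_2t_3=1$, and generate a free action of $\ZZ^2$. A tuple
$\bP=(P^{(1)},\dots,P^{(l)})$ of points $P^{(s)}=(p_s,u_s)$ is \emph{generic} if they lie in distinct orbits. Put
\[
\phi_i(z)=\prod_{s:\,p_s=i}\phi(z/u_s),\qquad \nu=q^{-\sum_sp_s(n-p_s)/2}.
\]
Let $N_l(m)$ be the number of $l$-tuples of partitions of total size $m$. Let $\tau^p_u$ be the Fock module
of~\cite{FJMM1}, with $q^{d_2}$ normalized as in~\cite{T1}.

\begin{prop}[{\cite[Proposition 3.3, Lemma 4.1]{FJMM1}}]\label{Fock}
For generic $\bP$, the $\lU$-module $F(\bP)=\tau^{p_1}_{u_1}\otimes\dots\otimes\tau^{p_l}_{u_l}$ is
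irreducible. It contains a nonzero vector killed by all $f_{i,k}$, on which $q^{d_2}$ and $\psi_i^\pm(z)$ act
by $\nu$ and $\phi_i(z)$. The eigenspace $q^{d_2}=\nu q^m$ has dimension $N_l(m)$.
\end{prop}

For $\bar c\in(\CC^\times)^{[n]}$, the twist $\tau^p_{u,\bar c}$ of $\tau^p_u$ by $e_{i,k}\mapsto c_ie_{i,k}$,
$f_{i,k}\mapsto c_i^{-1}f_{i,k}$ has the same lowest weight, so it is isomorphic to $\tau_u^p$.

The dual Fock module $\tau^{*,p}_u$ is the irreducible module generated by a vector killed by all $e_{i,k}$, on
which $q^{d_2}$ and $\psi_i^\pm(z)$ act by $q^{p(n-p)/2}$ and $\phi(z/u)^{-\delta_{i,p}}$. This is the
characterization used in~\cite{T1}.

\subsection{Vertex representations}

Let $\bar\alpha_i,\bar\Lambda_i$ be the simple roots and fundamental weights of $\ssl_n$, with
$\bar\alpha_0=-\sum_{i\ne0}\bar\alpha_i$ and $\bar\Lambda_0=0$. The weight lattice has the basis
$b_j=\bar\alpha_j$ $(2\le j<n)$, $b_n=\bar\Lambda_{n-1}$. Its twisted group algebra has the product
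\[
e^{\sum m_jb_j}\,e^{\sum m'_jb_j}=(-1)^{\sum_{j=2}^{n-1}m_{j+1}m'_j}\,e^{\sum(m_j+m_j')b_j}.
\]
Since $\bar\alpha_1=nb_n-\sum_{j=2}^{n-1}jb_j$, we get
\begin{equation}\label{sign}
e^{\bar\alpha_{n-1}}\cdots e^{\bar\alpha_1}=\varepsilon e^{-\bar\alpha_0},\qquad
e^{\bar\alpha_0}e^{-\bar\alpha_0}=(-1)^n,\qquad\text{where }\varepsilon=(-1)^{\frac{(n-2)(n-3)}2}.
\end{equation}
Let $W(p)$ be the space with basis $H_{i_1,-k_1}\cdots H_{i_N,-k_N}\otimes e^\beta$. Here the $H_{i,-k}$ $(k>0)$
are commuting variables and $\beta=\bar\Lambda_p+\sum_{j\in[n]}m_j\bar\alpha_j$ with $m_j\in\ZZ$.
Put $v=1\otimes e^{\bar\Lambda_p}$, and fix $d^{1/2}$.

\begin{prop}[{\cite[Proposition 3.2.2]{S}}]
For $\xi\in\CC^\times$ and $\bar c\in(\CC^\times)^{[n]}$, there is an irreducible representation
$\rho^p_{\xi,\bar c}$ of $U'$ on $W(p)$ with $\gamma=q$. On the basis vector above, $\psi_{i,0}$ acts by
$q^{(\bar\alpha_i,\beta)}$ and $q^{d_1}$ acts by $q^{\sum k_a+(|\beta|^2-|\bar\Lambda_p|^2)/2}$. Further,
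\[
e_i(\xi z)=c_i\exp\Big(\sum_{k>0}\frac{q^{-k/2}}{[k]_q}H_{i,-k}z^k\Big)
\exp\Big(-\sum_{k>0}\frac{q^{-k/2}}{[k]_q}H_{i,k}z^{-k}\Big)e^{\bar\alpha_i}z^{1+H_{i,0}}.
\]
Here the $H_{i,k}$ with $k>0$ are annihilation operators, and $z^{H_{i,0}}$ multiplies $e^\beta$ by
$z^{(\bar\alpha_i,\beta)}d^{(m_{i+1}-m_{i-1})/2}$.
\end{prop}

(The sign in the exponent of $q^{d_1}$ is dictated by the relations of Section 1.1. It is opposite to the one
printed in~\cite{T1}.) In particular,
\begin{equation}\label{mode}
e_{i,k}(1\otimes e^\beta)=c_i\,\xi^k\,d^{(m_{i+1}-m_{i-1})/2}\otimes e^{\bar\alpha_i}e^\beta
\qquad\text{if }k=-1-(\bar\alpha_i,\beta).
\end{equation}

\subsection{Shuffle bimodules}

Let $X=\{x_{i,r}\}$ be a finite set of variables, with $x_{i,r}$ of color $i$. We regard a variable as a moving
point. For a point $Q=(i,z)$, put $\br XQ=\prod_r(x_{i,r}-z)$. A \emph{wheel} is a triple of points
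$\{Q,t_aQ,t_bt_aQ\}$ with $a\ne b$.

Let $M(\bP)$ be the direct sum, over all numbers of variables of each color, of the spaces of Laurent
polynomials $g(X)$ that are symmetric in each color and vanish whenever
\begin{itemize}
\item[(W1)] $X$ contains a wheel, or
\item[(W2)] $X$ contains a pair $\{P^{(s)},t_2P^{(s)}\}$.
\end{itemize}
These are the wheel conditions of the first and second kind. The space $S(\bP)$ consists of the fractions
\[
G=\frac{g(X)}{\prod_{i,r,r'}(x_{i,r}-x_{i+1,r'})\prod_s\br X{P^{(s)}}},\qquad g\in M(\bP).
\]
For $l=0$ this is the shuffle algebra $S$, and for $l=1$ it is the space $S_{1,p}(u)$ of~\cite{T1}. Let
$S'\subset S$ be spanned by the components with at least one variable.

Let $\omega(A,B)$ be the product of $\omega_{i,j}(x/y)$ over all $x\in A$, $y\in B$, where $i,j$ are the colors
of $x,y$ and
\[
\omega_{i,i}(z)=\frac{z-q^{-2}}{z-1},\quad\omega_{i,i+1}(z)=\frac{d^{-1}z-q}{z-1},\quad
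\omega_{i,i-1}(z)=\frac{z-qd^{-1}}{z-1},
\]
with $\omega_{i,j}=1$ otherwise. For $G\in S(\bP)$ and $F\in S$, put
\[
(G\star F)(X)=\sum_{X=A\sqcup B}G(A)F(B)\,\omega(A,B).
\]
In~\cite{T1} such sums are averaged; rescaling each component by factorials passes between the two conventions.
Up to a nonzero constant depending only on the degrees, the numerator of $G\star F$ is
\begin{equation}\label{star}
(g\star f)(X)=\sum_{X=A\sqcup B}g(A)f(B)\,\zeta(A,B)\prod_s\br B{P^{(s)}},
\end{equation}
where
\[
\zeta(A,B)=\prod_{x\in A}\frac{\br B{t_1x}\br B{t_2x}\br B{t_3x}}{\br Bx}.
\]
This constant affects none of the subspaces considered below. The basic observation is:
\begin{equation}\tag{$*$}\label{obs}
\text{a term of \eqref{star} vanishes if $P^{(s)}\in B$, or if $Q\in A$ and $t_aQ\in B$.}
\end{equation}
Thus in a nonzero term a wheel, being a cycle for the shifts, lies wholly in $A$ or wholly in $B$, and a pair
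from (W2) lies in $A$. The poles of~\eqref{star} cancel by symmetry. So $S$ is an algebra and $S(\bP)$ is a
right $S$-module.

The action $\pi$ of~\cite{T1} on $S(\bP)$ is given by $q^{d_2}G=\nu q^{|X|}G$ and
\begin{align*}
(e_{i,k}G)(X)&=c_i\sum_{x\in X\text{ of color }i}x^k\phi_i(x)\,\omega(x,X\setminus x)\,G(X\setminus x),\\
(\psi_i^\pm(z)G)(X)&=\Big(\phi_i(z)\frac{\omega(z,X)}{\omega(X,z)}\Big)^{\pm}G(X),\\
(f_i(z)G)(X)&=\frac{c_i^{-1}}{q^{-1}-q}\left\{\Big(\frac{G(X,z)}{\omega(X,z)}\Big)^+
-\Big(\frac{G(X,z)}{\omega(X,z)}\Big)^-\right\}.
\end{align*}
Here $z$ has color $i$, and $(\cdot)^\pm$ is the expansion in $z^{\mp1}$. Let $\widetilde U$ be defined like $\lU$,
but without the relations among the $e$'s alone or the $f$'s alone. The next lemma is all we need to know about
$\pi$. On the quotient, the omitted relations will follow from Theorem~\ref{shuffle}.

\begin{lem}\label{action}
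These formulas define an action of $\widetilde U$ on $S(\bP)$ that preserves $S(\bP)\star S'$.
\end{lem}

\begin{proof}
The numerator of $e_{i,k}G$ has the form~\eqref{star}, with $g$ evaluated on $B$ and with $\br A{t_2P^{(s)}}$ in
place of $\br B{P^{(s)}}$. So it lies in $M(\bP)$ for the same reason as above. The coefficients of both
expansions of $G(X,z)/\omega(X,z)$ inherit (W1) and (W2) from $G$.

The element $h_{i,r}$ multiplies by a constant plus $\frac1r\sum_{j,r'}d^{-rm_{i,j}}[ra_{i,j}]_q\,x_{j,r'}^r$,
which gives~\eqref{he}. In $(e_{i,k}G)(X,z)/\omega(X,z)$, with $z$ of color $j$, the terms with $x\in X$
contribute $e_{i,k}f_j(z)G$ to $f_j(z)e_{i,k}G$. The remaining term is
$\delta_{i,j}c_iz^k\phi_i(z)\frac{\omega(z,X)}{\omega(X,z)}G(X)$. This gives~\eqref{ef}.

The $e_{i,k}$ commute with the right action, and the $h_{i,r}$ clearly preserve $S(\bP)\star S'$. Finally, for
$F\in S'$,
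\[
\frac{(G\star F)(X,z)}{\omega(X,z)}=\sum_{X=A\sqcup B}\omega(A,B)\left[
\frac{G(A,z)}{\omega(A,z)}\cdot\frac{\omega(z,B)}{\omega(B,z)}F(B)+G(A)\,\frac{F(B,z)}{\omega(B,z)}\right].
\]
The coefficients of both expansions lie in $S(\bP)\star S'$, except for the term $G(X)F(z)$ that occurs when $F$
has one variable. That term is a Laurent polynomial in $z$, so its two expansions cancel.
\end{proof}

\section{Identification of representations}

\subsection{Isomorphism $\bar\pi^p_{u,\bar c}\simeq\tau^p_{u,\bar c}$}

For a right $S$-module $M$, put $\overline M=M/M\star S'$. A subscript $m$ denotes the part with $m$ variables.

\begin{thm}\label{shuffle}
For generic $\bP$ and any $\bar c$, we have $\overline{S(\bP)}\simeq F(\bP)$. In particular,
\[
S_{1,p}(u)/S_{1,p}(u)\star S'\simeq\tau^p_{u,\bar c}.
\]
\end{thm}

We work with numerators. Let $l\ge1$ and $P=P^{(1)}=(p,u)$. Denote the point $t_1^at_3^bP$ by $(a,b)$, so that
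$t_2$ is the translation by $(-1,-1)$. Let $\bP^+$ be $\bP$ with $P$ replaced by $t_3P$, and let $\bP^-$ be $\bP$
with $P$ deleted. Both are generic. Specialize $r$ of the variables to a row:
\[
(\sigma_rg)(X)=g\big((0,0),(1,0),\dots,(r-1,0),X\big),\qquad M^r(\bP)=\ker\sigma_{r+1}\subset M(\bP).
\]
Here $\sigma_rg=0$ if $g$ has too few variables of some color. For $r\ge1$, put
\[
Z_r=\{(r,0)\}\cup\{(a-1,-1)\}_{0\le a<r}\cup\{(a,1)\}_{0<a<r},\qquad \Pi_r(X)=\prod_{Q\in Z_r}\br XQ .
\]

\begin{lem}\label{row}
The spaces $M^0(\bP)\subset M^1(\bP)\subset\cdots$ are right $S$-submodules, and $M^0(\bP)\simeq M(\bP^-)$. For
$r\ge1$, the formula $\kappa_rg=\sigma_rg/\Pi_r$ defines a homomorphism of right $S$-modules
\[
\kappa_r\colon M^r(\bP)\longrightarrow M^r(\bP^+)
\]
with kernel $M^{r-1}(\bP)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{row}]
\emph{Compatibility with $\star$.} By~\eqref{obs}, only the terms with the whole row in $A$ survive in
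$\sigma_r(g\star f)$. The product $\zeta(\text{row},B)$ telescopes to
\[
\zeta(\text{row},B)\,\br BP=\Pi_r(B)\,\br B{t_3P}.
\]
Hence $\ker\sigma_r$ is a submodule. Since $\Pi_r(A\sqcup B)=\Pi_r(A)\Pi_r(B)$, we also get
$\kappa_r(g\star f)=\kappa_r(g)\star f$, the second product being taken for $\bP^+$.

\emph{Divisibility.} Let $g\in M^r(\bP)$. Then $\sigma_rg$ vanishes if $X$ contains a point of $Z_r$. For
$(r,0)$ this is the definition of $M^r$, and for $(-1,-1)$ it is (W2). For $0<a<r$, each of $(a-1,-1)$ and
$(a,1)$ forms a wheel with $(a-1,0),(a,0)$. The points of $Z_r$ are distinct, so $h=\kappa_rg$ is a Laurent
polynomial.

\emph{Wheel conditions.} Each locus in (W1) is irreducible, and $\Pi_r$ does not vanish identically on it. So
$h$ inherits (W1). It inherits (W2) at $P^{(s)}$, $s\ge2$, in the same way, because $P^{(s)}$ lies in another
orbit. The pair $\{t_3P,t_2t_3P\}=\{(0,1),(-1,0)\}$ forms a wheel with $(0,0)$ and avoids $Z_r$, so $h$ vanishes
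on it too. Thus $h\in M(\bP^+)$.

\emph{The next row is not longer.} Let $Q$ be the point of color $p+1$ with a variable coordinate $z$, and let
$Y=\{Q,t_1Q,\dots,t_1^rQ\}\sqcup X$. Take variables $y_0,\dots,y_{r-1}$, with $y_a$ of color $p-a$. The
polynomial $g(y_0,\dots,y_{r-1},Y)$ vanishes at $y_a=t_3^{-1}t_1^aQ$, because $\{y_a,t_1^aQ,t_1^{a+1}Q\}$ is then a
wheel. So it is divisible by $\prod_{a=0}^{r-1}(y_a-q_3^{-1}q_1^az)$. Setting $y_a=q_1^au$ shows that
$(\sigma_rg)(Y)$ is divisible by $(z-q_3u)^r$.

At $z=q_3u$, the string in $Y$ becomes $(0,1),\dots,(r,1)$, which meets $Z_r$ in $r-1$ points. So $\Pi_r(Y)$
vanishes there to order exactly $r-1$. Therefore $h(Y)=0$ at $z=q_3u$, that is, $h\in M^r(\bP^+)$.

The kernel of $\kappa_r$ is $\ker\sigma_r=M^{r-1}(\bP)$. Finally, $M^0(\bP)$ consists of the elements divisible by
$\br XP$. The quotients inherit (W1) and (W2) for $\bP^-$ as above. So multiplication by $\br XP$ is a bijection
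$M(\bP^-)\to M^0(\bP)$, and it respects~\eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shuffle}]
\emph{Lower bound.} The vector $1\in\overline{S(\bP)}$ is killed by all $f_{i,k}$ and has the same weight as the
lowest vector of $F(\bP)$. The latter module is irreducible, so it is a quotient of $\widetilde U\cdot1$. Hence
\begin{equation}\label{lower}
\dim\overline{M(\bP)}_m\ge N_l(m),
\end{equation}
and the theorem will follow if equality holds for all $m$.

\emph{Upper bound.} For $l=0$ we have $\overline S=\CC$, and we proceed by induction on $l$. Let $N_l^r(m)$
count the $l$-tuples of total size $m$ whose first partition has no row longer than $r$. Removing a row of
length $r$, when there is one, gives
\[
N_l^r(m)=N_l^{r-1}(m)+N_l^r(m-r).
\]
Also $N_l^0(m)=N_{l-1}(m)$, and $N_l^r(m)=N_l(m)$ for $r\ge m$. By induction on $m$, we prove for all generic
$\bP$ of length $l$ that
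\begin{itemize}
\item[(i)] $\dim\overline{M^r(\bP)}_m=N_l^r(m)$ for $r\ge0$;
\item[(ii)] $\kappa_r$ maps $M^r(\bP)_m$ onto $M^r(\bP^+)_{m-r}$ for $r\ge1$.
\end{itemize}
Write $D_r=\dim\overline{M^r(\bP)}_m$. By Lemma~\ref{row} and the induction on $l$, we have $D_0=N_l^0(m)$. For
$r\ge m$, the modules $M^r(\bP)$ and $M(\bP)$ agree in degrees at most $m$, so
$D_r=\dim\overline{M(\bP)}_m$.

Let $1\le r\le m$, and let $I$ be the image of $\kappa_r$ in $M'=M^r(\bP^+)$. By (ii) in lower degrees, $I$ and
$M'$ agree in degrees below $m-r$. So $(I\star S')_{m-r}=(M'\star S')_{m-r}$, and
$\overline I_{m-r}\subset\overline{M'}_{m-r}$, with equality only if $I_{m-r}=M'_{m-r}$. The exact sequence
\[
\overline{M^{r-1}(\bP)}_m\longrightarrow\overline{M^r(\bP)}_m\longrightarrow\overline I_{m-r}\longrightarrow0
\]
and (i) in degree $m-r$ now give
\[
D_r\le D_{r-1}+N_l^r(m-r),
\]
with equality only if (ii) holds for this $r$. Summing over $1\le r\le m$ gives $D_m\le N_l(m)$. By~\eqref{lower},
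all these inequalities are equalities. This proves (i) and (ii), and equality in~\eqref{lower}.
\end{proof}

\subsection{Isomorphism $\rho^p_{\xi,\bar c}\circ\varpi\simeq\tau^{*,p}_u$}

\begin{thm}\label{vertex}
For all $p,\xi,\bar c$, we have $\rho^p_{\xi,\bar c}\circ\varpi\simeq\tau^{*,p}_u$, where
\begin{equation}\label{u}
u=(-1)^{\frac{(n-2)(n-3)}2}q^{-1}d^{-n/2}(c_0\cdots c_{n-1})^{-1}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{vertex}]
Both modules are irreducible, so it suffices to show that $v$ is a highest vector of the right weight.

\emph{Step 1: The principal grading.} Write $\beta=(\beta_1,\dots,\beta_n)\in\ZZ^n$ with $\sum\beta_j=p$, so that
$\bar\Lambda_p=(1^p,0^{n-p})$. By Theorem~\ref{Miki}(a), $\varpi(q^{d_2})$ acts on a basis vector by
$q^{p(n-p)/2-\ell}$, where
\[
\ell=n\sum_ak_a+\ell(\beta),\qquad
\ell(\beta)=\sum_{j=1}^n\Big(n\binom{\beta_j}2+j\beta_j\Big)-\binom{p+1}2 .
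\]
The set $\{j+nt\mid1\le j\le n,\ t<\beta_j\}$ determines $\beta$. It arises from $\ZZ_{\le p}$ by removing some
integers and inserting equally many integers greater than $p$. The number $\ell(\beta)$ is the sum of those
inserted minus the sum of those removed. So $\ell\ge0$, the space $\ell=0$ is $\CC v$, and the space $\ell=1$ has
dimension at most one.

\emph{Step 2: The weight up to a scalar.} Each $\hat e_{i,k}$ lowers $\ell$ by one, so it kills $v$. The
$\hat\psi_i^\pm(z)$ preserve $\ell$, so they act on $v$ by scalar series $\varphi_i^\pm(z)$. The constant terms are
$q^{\pm\delta_{i,p}}$. The vector $v'=\hat f_{p,0}v$ satisfies $\hat e_{p,0}v'=v$, so it spans the space $\ell=1$.

For $i\ne p$, the vectors $\hat f_{i,k}v$ and $v'$ have different $\hat\psi_{i,0}$-eigenvalues. So
$\hat f_{i,k}v=0$, and~\eqref{ef} gives $\varphi_i^\pm=1$.

Both $v$ and $v'$ are eigenvectors of $\hat h_{p,\pm1}$. By~\eqref{he}, it follows that
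\begin{equation}\label{a}
\hat e_{p,k}v'=a^kv\qquad(k\in\ZZ)
\end{equation}
for some $a\in\CC^\times$. Then~\eqref{ef} gives $\varphi_p^+-\varphi_p^-=(q-q^{-1})\delta(a/z)$. Thus
$\varphi_p^\pm$ are the expansions of $\frac{qz-q^{-1}a}{z-a}=\phi(z/u)^{-1}$, where $u=q^{-2}a$.

\emph{Step 3: The scalar.} Since $[e_{i,-1},f_{i,0}]=\psi_{i,0}^{-1}h_{i,-1}$ in $\lU$, the map $\theta^p$ sends
$[e_{0,-1},f_{0,0}]$ to $(-d)^{-p}[e_{p,-1},f_{p,0}]$. By Theorem~\ref{Miki}(c) and~\eqref{a},
\[
(-d)^{-p}a^{-1}v=\Theta^p(\hat e_{0,-1}\hat f_{0,0})\,v.
\]
For $j\ne0$, the element $\Theta^p(e_{j,0})=\varpi\theta^p(e_{j,0})$ kills $v$. Also
$\Theta^p(\gamma\psi_{0,0})=\hat\psi_{p,0}$ acts on $v$ by $q$. So only one monomial of $\hat f_{0,0}$ survives,
and by~\eqref{e0} the right side equals
\[
(-d)^nd^{-1}q^{-1}\,\Theta^p(e_{0,1}e_{n-1,0}\cdots e_{2,0}e_{1,-1})\,v.
\]
The formulas for $\Theta$ show, by induction on $p$, that the image of this monomial is $(-d)^{-p}E$, where
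\[
E=e_{p,k_p}e_{p-1,k_{p-1}}\cdots e_{p+1,k_{p+1}},\qquad k_i=\delta_{i,0}-\delta_{i,p+1}.
\]
Formula~\eqref{mode} applies to each of the $n$ factors as $E$ acts on $v$. The powers of $\xi$ cancel, and each of
the $n-2$ inner factors contributes $d^{-1/2}$. The product of the $e^{\bar\alpha_i}$ is a cyclic rotation of
$e^{\bar\alpha_0}e^{\bar\alpha_{n-1}}\cdots e^{\bar\alpha_1}$, so it equals $(-1)^n\varepsilon$ by~\eqref{sign}. Hence
$a^{-1}=\varepsilon q^{-1}d^{n/2}c_0\cdots c_{n-1}$, which is~\eqref{u}.
\end{proof}

\begin{rem}\label{correction}
In~\cite{T1}, the factor $d^{-n/2}$ of~\eqref{u} appears as $d^{-p-(n-1)\delta_{p,0}}$. The computation there
omits the powers of $d^{1/2}$ contained in $z^{H_{i,0}}$, and restoring them gives~\eqref{u}. As we recall, the
exponent $-n/2$ is also the one used in later work such as~\cite{W}, and we claim no novelty for it.
\end{rem}

\section{Matrix elements of $L$ operators}

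\subsection{Matrix elements}

Let $R'$ be the universal $R$-matrix of $U'$, so that $R'\Delta(x)=\Delta^{\rm op}(x)R'$. For a functional $w'$ in
the graded dual of $W(p)$, put
\[
L(w')=\langle1\otimes w'|(1\otimes\rho^p_{\xi,\bar c})(R')|1\otimes v\rangle .
\]
Let $w$ be the functional dual to $v$, and put $L=L(w)$. This is $L^{p,\bar c}_{\emptyset,\emptyset}$ in the
notation of~\cite{T1}. We quote three facts.

\begin{itemize}
\item $L=D(1+L_1+L_2+\cdots)$, where $D=q^{-d_1}q^{\bar\Lambda_p}$ and $L_N\in U'$ has degree $(N\bd;0)$
\cite[Theorem 4.8(a)]{FT}. The explicit form of $L_N$ is not needed. Identities involving $L$ are read degree by
degree.
\item Multiplication $U^-\otimes U^0\otimes U^+\to U'$ is bijective. Here $U^-$, $U^+$ and $U^0$ are generated by
the $f$'s, the $e$'s, and the remaining generators (\cite{H}, as stated in~\cite{FT}).
\item The homomorphism $U^+\to S$, $e_{i,k}\mapsto x_{i,1}^k$, is injective \cite[Theorem 1.1]{N}.
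\end{itemize}

For $r>0$, let $h^\perp_{p,r}\in\lU$ be the linear combination of the $h_{i,-r}$ such that
\[
[h^\perp_{p,r},e_{j,k}]=(q-q^{-1})\delta_{j,p}\,e_{j,k-r}.
\]
By~\eqref{he}, this is the dual basis of~\cite[Section 3.1]{T1}.

\begin{thm}\label{L}
With $u$ given by~\eqref{u},
\begin{equation}\label{formula}
L=q^{-d_1}q^{\bar\Lambda_p}\exp\Big(\sum_{r\ge1}\frac{[r]_q}r(qu)^r\,\varpi(h^\perp_{p,r})\Big).
\end{equation}
Moreover, $L$ commutes with all $\hat\psi_i^\pm(z)$, and, expanding $\phi(z/u)^{\pm1}$ in $z^{-1}$,
\begin{equation}\label{conj}
L\hat e_i(z)L^{-1}=\phi(z/u)^{-\delta_{i,p}}\hat e_i(z),\qquad
L\hat f_i(z)L^{-1}=\phi(z/u)^{\delta_{i,p}}\hat f_i(z).
\end{equation}
\end{thm}

Clearing denominators in~\eqref{conj} gives the relations of~\cite[Theorem 3.5(a,b)]{T1}.

\subsection{Proof of Theorem~\ref{L}}

Let $T$ be the right side of~\eqref{formula}. By~\eqref{deg}, $T$ has the same shape $D(1+T_1+\cdots)$ as $L$, and
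$D\hat xD^{-1}=q^{\alpha^{(p)}}\hat x$ for $x$ of degree $(\alpha;k)$. Together with
\[
q\exp\Big((q-q^{-1})\sum_{r\ge1}\frac{[r]_q}r(qu/z)^r\Big)=\phi(z/u)^{-1},
\]
this shows that $T$ satisfies~\eqref{conj} and commutes with the $\hat\psi_i^\pm(z)$. It remains to prove $L=T$.

\medskip\noindent
\emph{Step 1: Rotation to $p=0$.} Formulas~\eqref{coprod} show that $\Delta\Theta=(\Theta\otimes\Theta)\Delta$ on
the $e$'s and $f$'s. Replace the representation by its composition with $\Theta^p$, the elements $L(w'),T,D$ by
their images under $\Theta^{-p}$, and $u$ by $(-d)^pu$. The intertwining relation and the shapes of $L$ and $T$
are preserved. By Theorem~\ref{Miki}(c), the properties of $T$ and $D$ above, and the highest weight of $v$, become
those for $p=0$. So we may assume $p=0$.

Now $\gamma$ acts by $q$, and $\psi_{i,0}v=v$. The module is spanned by monomials in the $\hat f_{i,k}$ applied to
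$v$, and $\hat f_{i,k}v=0$ for $i\ne0$. So every weight other than that of $v$ differs from it by some $\alpha$ with
$\alpha^{(0)}<0$. In view of~\eqref{deg}, an element of $U'$ of degree $(\alpha;k)$
\begin{equation}\label{kill}
\text{kills $v$ if $k>0$,\quad kills $w$ if $k<0$,\quad kills both if $k=0$, $\alpha\notin\ZZ\bd$.}
\end{equation}

\medskip\noindent
\emph{Step 2: Relations for $L$.} For $k\ge0$, the intertwining relation, \eqref{coprod} and~\eqref{kill} give
\begin{align}
Le_{i,k}-q^{-k}e_{i,k}L&=L(we_{i,k}),\label{Le}\\
q^{-k}L(w')f_{i,k}-f_{i,k}L(w')&=\sum_{r\ge0}\psi^+_{i,r}\gamma^{-k+r/2}L(w'f_{i,k-r}).\label{Lf}
\end{align}
Taking $k=0$ and $w'=w$, we see that $L$ commutes with all $e_{i,0},f_{i,0}$. It commutes with the $\psi_{i,0}$ for
degree reasons, and hence with $U^{\rm h}$. Taking $k=1$ in~\eqref{Le} and using~\eqref{e0}, we get
\[
[L,\hat e_{0,-1}]_{q^{-1}}=L(w\hat e_{0,-1}).
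\]

Put $B_1=f_{1,1}$, $B_j=[B_{j-1},f_{j,0}]_q$ and $K_j=\psi_{1,0}\cdots\psi_{j,0}$. We claim that
\[
[L,B_j]_q=q\gamma^{-1}K_jL(wB_j)\qquad(1\le j<n).
\]
For $j=1$ this is~\eqref{Lf}. For $j>1$, we use $[L,f_{j,0}]=0$ and $K_{j-1}f_{j,0}=qf_{j,0}K_{j-1}$ to get
\[
[L,B_j]_q=[[L,B_{j-1}]_q,f_{j,0}]_q=q\gamma^{-1}K_{j-1}[L(wB_{j-1}),f_{j,0}].
\]
By~\eqref{Lf} and~\eqref{kill}, the last commutator is $\psi_{j,0}L(wB_j)$, which proves the claim.

Since $\hat e_{0,0}=d\gamma\psi_{0,0}B_{n-1}$ and $\psi_{0,0}K_{n-1}=1$, we obtain
$[L,\hat e_{0,0}]_q=L(w\hat e_{0,0})$. By~\eqref{a}, $w\hat e_{0,0}=q^2u\cdot w\hat e_{0,-1}$. Therefore
\begin{equation}\label{key}
[L,\hat e_{0,0}]_q=q^2u\,[L,\hat e_{0,-1}]_{q^{-1}}.
\end{equation}

\medskip\noindent
\emph{Step 3: Uniqueness.} By~\eqref{conj} for $T$ and Theorem~\ref{Miki}(b), the element $T$ also commutes with
$U^{\rm h}$ and satisfies~\eqref{key}. Suppose that $L\ne T$, and let $DZ$ be the lowest nonzero term of $L-T$. Then
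$Z$ has degree $(N\bd;0)$ with $N\ge1$, and it commutes with $U^{\rm h}$.

The degree of $\hat e_{0,-1}$ exceeds that of $\hat e_{0,0}$ by $(\bd;0)$. So the lowest term of~\eqref{key} for
$L-T$ reads $[Z,\hat e_{0,0}]=0$. Since $\hat h_{1,-1}\in U^{\rm h}$, the element $Z$ commutes with
$[\hat h_{1,-1},\hat e_{0,0}]$, a nonzero multiple of $e_{0,1}$. Hence it commutes with
$[e_{0,1},f_{0,0}]=\gamma^{1/2}\psi_{0,0}h_{0,1}$, and so with $h_{0,1}$.

Decompose $Z\in U^-U^0\otimes U^+$ according to the degree $(\alpha;k)$ of the second factor, and choose a nonzero
component with $k$ maximal. Necessarily $\alpha^{(0)}\ge N$. On $U^+\subset S$, the derivation
$\gamma^{1/2}\operatorname{ad}h_{0,1}$ is multiplication by
\[
\lambda=\sum_{j,r}d^{-m_{0,j}}[a_{0,j}]_q\,x_{j,r},
\]
which is nonzero in degree $\alpha$. Also $\operatorname{ad}h_{0,1}$ preserves $U^-U^0$. So the component of
$[h_{0,1},Z]$ whose second factor has degree $(\alpha;k+1)$ is the chosen component multiplied by
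$\gamma^{-1/2}\otimes\lambda$. This is nonzero, a contradiction. \qed

\end{document}
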